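# The extremal function of the Colin de Verdière parameter is superlinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCarty proved the bound $|E(G)|\le \mu(G)|V(G)|-\binom{\mu(G)+1}{2}$ for four classes of graphs and conjectured it for all graphs. We show that it fails by an unbounded factor. For large $n$, the maximum number of edges in an $n$-vertex graph with $\mu\le t$ is $nt(\log t)^{1/2-o(1)}$. For very dense graphs we determine the least possible value of $\mu$ up to a constant factor. We also disprove the graph complement conjecture of Kotlov, Lovász and Vempala, even in its weak linear form.

## 1. Introduction

Let $\mu(G)$ be the Colin de Verdière parameter. Let $\mathrm{ex}(n,t)$ be the maximum number of edges in an $n$-vertex graph with $\mu\le t$. Logarithms are natural unless a base is shown.

### Previous results

McCarty [1] proved that an $n$-vertex graph satisfies
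$$|E(G)|\le \mu(G)n-\binom{\mu(G)+1}{2},\quad\text{equivalently}\quad |E(\overline G)|\ge\binom{n-\mu(G)}2, \tag{1}$$
if $G$ or $\overline G$ is chordal, or $\mu(G)\le7$, or $\mu(G)\ge n-6$. She conjectured (1) for all graphs, a question also raised by Nevo and by Tait. She related it to the conjecture of Kotlov, Lovász and Vempala [2] that
$$\mu(G)+\mu(\overline G)\ge n-2. \tag{2}$$
Inequality (2) is known for planar graphs [2] and chordal graphs (Mitchell and Yengulalp). Even the weak forms $|E(G)|=O(\mu(G)n)$ and $\mu(G)+\mu(\overline G)=\Omega(n)$ were left open in [1].

The best general bounds known to me, for $n>t\ge 3$, are
$$tn-\binom{t+1}2\le \mathrm{ex}(n,t)\le Cnt\sqrt{\log t}. \tag{3}$$
The lower bound is in [1]. The upper bound is the Kostochka–Thomason theorem [3, 4], since a graph with $\mu\le t$ has no $K_{t+2}$ minor.

I had no access to the literature while writing. I have an unverified recollection of 2026 announcements, by OpenAI, of graphs with independence number two that violate Hadwiger's conjecture and the conjecture $\chi\le\mu+1$. Such graphs might also violate (1) or (2). However, they have $\mu\ge n/3-1$ by the Duchet–Meyniel theorem, so they satisfy both weak forms. They cannot give Theorem 1, Theorem 2 or Corollary 3 below.

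### New results

**Theorem 1.** There is $c>0$ such that, for all sufficiently large $t$ and all $n\ge t\sqrt{\log t}$,
$$\mathrm{ex}(n,t)\ge c\,nt\sqrt{\frac{\log t}{\log\log\log t}}.$$

This matches the upper bound in (3) up to a factor $O(\sqrt{\log\log\log t})$, which I do not remove. For very dense graphs the answer is sharp up to a constant.

**Theorem 2.** Let $n$ be sufficiently large and let $1/n\le\varepsilon\le1/\log\log n$. Let $m(n,\varepsilon)$ be the minimum of $\mu(G)$ over $n$-vertex graphs with at most $\varepsilon\binom n2$ non-edges. Then
$$\frac n{25}\sqrt{\frac{\log(1/\varepsilon)}{\log n}}\le m(n,\varepsilon)\le 1200\,n\sqrt{\frac{\log(1/\varepsilon)}{\log n}}.$$

By comparison, (1) predicts $m(n,\varepsilon)\ge(1-\sqrt\varepsilon)n-1$.

**Corollary 3.** For every large $n$, some $n$-vertex graph satisfies
$$\mu(G)+\mu(\overline G)=O\!\left(n\sqrt{\frac{\log\log n}{\log n}}\right).$$

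By (3), this sum is always $\Omega(n/\sqrt{\log n})$.

We also give an explicit example. It shows that "chordal or co-chordal" in McCarty's theorem cannot be replaced by "perfect".

**Theorem 4.** Let $N\ge10^{15}$. Let $G$ have vertex set $[144]\times[144]\times[N]$, with two distinct vertices non-adjacent precisely when they agree in exactly one of the first two coordinates. Then $G$ is perfect and violates both (1) and (2).

### Method and credit

The main tool is Theorem 7. It bounds the corank of a Colin de Verdière matrix when a few positive definite principal submatrices cover all small sets of indices. We then construct dense graphs that force such a cover.

The Lorentzian viewpoint in Section 3 is related to the sphere representations of [2]. Bounding a multiplicity through walks and local spectral information is in the spirit of Jiang, Tidor, Yao, Zhang and Zhao [5]. Fox [6] used blow-ups to obtain dense graphs with small clique minors. The lower bound in Theorem 2 is the standard random branch set argument, as in [3, 4].

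## 2. Preliminaries

We use these known facts about $\mu$, all stated in [1]. It is minor-monotone, $\mu(K_h)=h-1$, and for a disconnected graph it is the maximum over the components. Pendavingh [7] proved that every connected graph $H\ne K_{3,3}$ has at least $\binom{\mu(H)+1}2$ edges, and $K_{3,3}$ has one fewer. Hence every graph $H$ satisfies
$$\mu(H)\le\sqrt{2|E(H)|}+1. \tag{4}$$

A *Z-matrix* is a real symmetric matrix with nonpositive off-diagonal entries. A *$G$-matrix* is a Z-matrix indexed by $V(G)$ that has exactly one negative eigenvalue and whose negative off-diagonal entries correspond exactly to the edges of $G$. By the definition of $\mu$, some $G$-matrix has corank $\mu(G)$. (If $G$ is disconnected, use positive definite blocks on all but one component.) We will bound the corank of every $G$-matrix, without using the Strong Arnold Property.

Inequalities between vectors or matrices are entrywise. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. PSD means positive semidefinite.

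Given $M$, an index set $U$ is *definite* if the principal submatrix $M[U]$ is positive definite. The empty set is definite. For definite $U$, let $M_U^{-1}$ denote $M[U]^{-1}$ padded with zeros.

We use four elementary facts.

**(F1)** Deleting $j$ indices from a symmetric matrix lowers its corank by at most $j$ and does not increase its number of negative eigenvalues.

**(F2)** Let $Q$ be a positive definite Z-matrix with diagonal part $\Delta$, and let $P=I-\Delta^{-1}Q$. Then $Q^{-1}=\sum_{j\ge0}P^j\Delta^{-1}\ge0$. Indeed, $P$ is similar to a symmetric nonnegative matrix whose eigenvalues are less than 1. Its spectral radius is therefore less than 1 by Perron–Frobenius.

**(F3)** If $M$ is a $G$-matrix and $U,U'$ are disjoint sets with no edges between them, then $M[U]$ or $M[U']$ is PSD. Otherwise $M[U\cup U']$ would have two negative eigenvalues.

**(F4)** If $M$ is a $G$-matrix and $M[U]$ is PSD, then deleting one vertex from each component of $G[U]$ leaves a definite set. Indeed, by Perron–Frobenius, the kernel of each component's block is zero or is spanned by a strictly positive vector.

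## 3. Correcting the negative eigenvalue

A *corrector* for a Z-matrix $M$ is a vector $u\ge0$ such that $M+uu^T$ is PSD. It *controls* a definite set $S$ if
$$(u^Tf)^2\le64\,f^TMf\qquad\text{for every $f$ supported on }S.$$
If $M$ is PSD, then $u=0$ is a corrector that controls every definite set.

**Lemma 5.** Let $M$ be a Z-matrix with exactly one negative eigenvalue. There is a symmetric, strictly positive function $\delta$ on pairs of definite sets with the following properties.

(a) $\delta(U,U'')\le2\delta(U,U')+2\delta(U',U'')$.

(b) For every definite $U_0$ and every $\eta>0$, there is a corrector that controls $U\cap U'$ for all definite $U,U'$ with $\delta(U_0,U)\le\eta$ and $\delta(U,U')\ge\eta/4$.

*Proof.* Write $[f,g]=-f^TMg$. Since $M$ has only one negative eigenvalue,
$$[p,p]>0\quad\Longrightarrow\quad M\text{ is PSD on }\{f:[p,f]=0\}. \tag{5}$$
By Perron–Frobenius, the negative eigenvalue has an eigenvector $o\ge0$. Normalize it so that $[o,o]=1$. Note that $Mo\le0$.

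For definite $U$, put $h=M_U^{-1}(-Mo)$, which is nonnegative by (F2). The vector $M(o+h)$ vanishes on $U$. It is nonpositive outside $U$ because $M$ is a Z-matrix. Also $[o+h,h]=0$, so
$$[o+h,o+h]=[o+h,o]=1+h^T(-Mo)\ge1.$$
Thus a positive multiple $x_U$ of $o+h$ satisfies
$$Mx_U\le0,\qquad (Mx_U)|_U=0,\qquad [x_U,o]=1,\qquad [x_U,x_U]>0.$$
Define $\delta(U,U')=[x_U,x_{U'}]$.

Write $x_U=o+y_U$, so that $[o,y_U]=0$. By (5), $\|y\|^2=y^TMy$ defines a seminorm on $\{y:[o,y]=0\}$. We have $\|y_U\|<1$ and
$$2\delta(U,U')=\|y_U-y_{U'}\|^2+(1-\|y_U\|^2)+(1-\|y_{U'}\|^2).$$
This gives positivity and (a).

For (b), put
$$p=x_{U_0}+\eta o,\qquad u=-Mp/\sqrt{[p,p]}.$$
Here $[p,p]\ge2\eta$ and $u\ge0$. Applying (5) to $f-([p,f]/[p,p])p$ gives $f^TMf+(u^Tf)^2\ge0$ for every $f$. So $u$ is a corrector.

Suppose that $\delta(U_0,U)\le\eta$ and $b:=\delta(U,U')\ge\eta/4$. Then
$$[p,x_U]\le2\eta,\qquad [p,x_{U'}]=\delta(U_0,U')+\eta\le3\eta+2b\le14b.$$
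Hence $v=x_U+(\eta/b)x_{U'}$ satisfies $[v,v]\ge2\eta$ and $0<[p,v]\le16\eta$. The vector $p'=p-([p,v]/[v,v])v$ satisfies $[v,p']=0$ and
$$p'^TMp'=\frac{[p,v]^2}{[v,v]}-[p,p]\le128\eta.$$
If $f$ is supported on $U\cap U'$, then $[v,f]=0$. By (5) for $v$ and the Cauchy–Schwarz inequality,
$$(u^Tf)^2=\frac{[p',f]^2}{[p,p]}\le\frac{128\eta}{2\eta}\,f^TMf.\qquad\square$$

## 4. The explicit counterexample

*Proof of Theorem 4.* Put $a=144$ and $n=a^2N$. The graph $G$ arises from the complement of the line graph of $K_{a,a}$ by replacing each vertex with a clique. It is therefore perfect, by König's theorem and Lovász's replication lemma. Also
$$2|E(\overline G)|=2a^2(a-1)N^2<(2448N)^2. \tag{6}$$

Let $M$ be a $G$-matrix. Call each clique $\{(i,j)\}\times[N]$ a *cell*. Distinct cells in the same row or column of the $a\times a$ grid have no edges between them. By (F3), at most one cell in each row has a submatrix that is not PSD.

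Delete those cells, and delete one vertex from every other cell. By (F4), each remaining cell is definite. Hence the remaining part of each row or column is definite too. Call these parts *lines*. By a positive diagonal congruence, scale the remaining matrix $M'$ to have unit diagonal.

We claim that some corrector $u$ for $M'$ controls at least $a^2/4-a=5040$ remaining cells. This is immediate if $M'$ is PSD. Otherwise apply Lemma 5. Let $\eta>0$ be the least number for which some line $U_0$ has at least $a/2$ lines $U$ of the other direction with $\delta(U_0,U)\le\eta$. For each such $U$, minimality gives at least $a/2$ lines $U'$ crossing $U$ with $\delta(U,U')\ge\eta$. Lemma 5(b) controls all these intersections $U\cap U'$. At most $a$ of them are deleted cells, which proves the claim.

Let $f$ be the restriction of $u$ to a controlled cell. Since $f\ge0$ and $M'$ is a Z-matrix with unit diagonal,
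$$|f|^4\le64f^TM'f\le64|f|^2.$$
So $|f|^2\le64$.

Let $M''$ be the submatrix of $M'$ on exactly $5040$ controlled cells. Its order is $n''=5040(N-1)$. The matrix $W=I-M''$ is nonnegative with zero diagonal. Since $u$ is a corrector, the largest eigenvalue $\lambda$ of $W$ satisfies
$$0\le\lambda\le1+64\cdot5040.$$
All its other eigenvalues are at most 1.

Consider
$$\varphi(x)=\frac{(1+x)^2(2-x)}4=\frac{2+3x-x^3}4.$$
This polynomial is nonnegative for $x\le1$, and $\varphi(1)=1$. Moreover $\varphi(\lambda)\ge-\lambda^3/4\ge-10^{16}$. Since $\operatorname{tr}W=0$ and $\operatorname{tr}W^3\ge0$,
$$\operatorname{corank}M''\le\operatorname{tr}\varphi(W)+10^{16}\le n''/2+10^{16}.$$
Therefore
$$\operatorname{rank}M\ge2520(N-1)-10^{16}\ge2500N,$$
and so $n-\mu(G)\ge2500N$.

By (6), $|E(\overline G)|<\binom{2500N}2$, so (1) fails. By (4) and (6), $\mu(G)+\mu(\overline G)\le n-52N+1$, so (2) fails. $\square$

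## 5. A corank bound from walks

**Lemma 6.** Let $M$ be a Z-matrix of order $n$ with a corrector $u$, and let $s\ge2$ be an integer. Let $\mathcal S$ be a family of definite sets, each controlled by $u$. If every set of at most $2s$ indices lies in a member of $\mathcal S$, then
$$\operatorname{corank}M\le\frac{4n}s+256|\mathcal S|^2.$$

*Proof.* We construct a matrix of small Frobenius norm that acts on $\ker M$ as multiplication by $s$.

**Step 1: walks.** For a nonnegative diagonal matrix $D$, put $Q=M+D$. Define
$$P_{xy}=-M_{xy}/Q_{xx}\quad(x\ne y),\qquad P_{xx}=0.$$
Singletons are definite, so $Q_{xx}>0$ and $P\ge0$.

A *walk* is a sequence $\omega=(x_0,\dots,x_\ell)$ of indices with $\ell\ge0$. Its weight is $w(\omega)=\prod_{i=1}^{\ell}P_{x_{i-1}x_i}$. Its *range* is the number of distinct indices it visits. For $0\le j\le2s$, define
$$K_j(y,x)=\frac1{Q_{xx}}\sum_{\substack{\omega:\,y\to x\\ \operatorname{range}(\omega)\le j}}w(\omega).$$
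Each walk counted here lies inside a member of $\mathcal S$. By (F2), the sums converge and
$$0\le K_j\le\sum_{S\in\mathcal S}Q_S^{-1}. \tag{7}$$

**Step 2: choosing $D$.** The entries of $K_s$ are continuous in $D\ge0$, since each term is dominated by its value at $D=0$. On the box $0\le D_{xx}\le M_{xx}$, the walk of length zero gives
$$K_s(x,x)\ge\frac1{Q_{xx}}\ge\frac1{2M_{xx}}.$$
Since $s\ge2$, the map
$$D\longmapsto\operatorname{diag}\left(\frac1{sK_s(x,x)}\right)$$
sends this box into itself. Brouwer's theorem gives a $D$ with $D_{xx}K_s(x,x)=1/s$ for every $x$.

Now replace $M,D,u$ by $\Gamma M\Gamma,\Gamma D\Gamma,\Gamma u$, where $\Gamma=(sD)^{-1/2}$. This preserves the hypotheses and the corank. It also preserves the weights of closed walks and the ratios $D_{xx}/Q_{xx}$, and hence the products $D_{xx}K_s(x,x)$. We may therefore assume that
$$Q=M+\frac1sI,\qquad K_s(x,x)=1\quad\text{for every }x. \tag{8}$$

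**Step 3: first arrivals.** Call a walk a *first arrival* if its last index does not occur earlier in it. Let $B_j(y,x)$ be the total weight of first arrivals from $y$ to $x$ of range exactly $j+1$. Put
$$F=\sum_{j=0}^{s-1}B_j.$$
Then $B_0=I$ and $F(x,x)=1$.

Every walk from $y$ to $x$ splits uniquely into a first arrival at $x$ followed by a closed walk at $x$. If the whole walk has range at most $s$, then so do both parts. If both parts have range at most $s$, then the whole walk has range at most $2s$. Since $K_s(x,x)=1$, it follows that
$$K_s\le F\le K_{2s}. \tag{9}$$

We also have
$$K_jQ=I-B_j\qquad(0\le j<s). \tag{10}$$
For $j=0$, both sides vanish. For $j\ge1$, let $T_j(y,x)=K_j(y,x)Q_{xx}$, so that $K_jQ=T_j(I-P)$. Appending one step to the walks of range at most $j$ produces exactly the walks of positive length and range at most $j$, together with the first arrivals of range $j+1$. Thus $T_jP=T_j-I+B_j$, which proves (10).

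If $Mz=0$, then $Qz=z/s$. Summing (10) over $j$ gives
$$\left(F+\frac1s\sum_{j=0}^{s-1}K_j\right)z=sz.$$
By (9), the matrix in parentheses lies entrywise between $0$ and $2F$. Applying it to an orthonormal basis of $\ker M$ yields
$$s^2\operatorname{corank}M\le4\|F\|_{\mathrm F}^2. \tag{11}$$

**Step 4: the columns of $F$.** Fix $x$, and let $f=F(\cdot,x)$. We claim that $f^TQf\le1$.

For $y\ne x$, removing the first step of a walk counted by $f_y$ leaves a first arrival at $x$ of range at most $s$. Hence $f_y\le(Pf)_y$, that is, $(Qf)_y\le0$. Since $f\ge0$ and $f_x=1$,
$$f^TQf\le(Qf)_x=Q_{xx}(1-\rho),\qquad\text{where }\rho=(Pf)_x.$$
If $\rho\ge1$, the claim follows. Otherwise, split each closed walk counted by $K_s(x,x)$ at its returns to $x$. Each piece consists of one step followed by a first arrival at $x$ of range at most $s$. All such pieces together have weight $\rho$. Thus
$$1=K_s(x,x)\le\frac1{Q_{xx}}\sum_{i\ge0}\rho^i=\frac1{Q_{xx}(1-\rho)},$$
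and the claim follows again.

Since $u$ is a corrector, (8) now gives $|f|^2/s\le1+(u^Tf)^2$. Summing over the columns,
$$\|F\|_{\mathrm F}^2\le s\left(n+|F^Tu|^2\right). \tag{12}$$

**Step 5: the error term.** For $S\in\mathcal S$, let $h=Q_S^{-1}u$. Then $h^TQh=u^Th$. Since $u$ controls $S$,
$$(h^TQh)^2\le64h^TMh\le64h^TQh.$$
Hence $|h|^2/s\le h^TQh\le64$, so $|h|\le8\sqrt s$.

By (7), (9), the symmetry of $Q_S^{-1}$, and $u\ge0$,
$$0\le F^Tu\le\sum_{S\in\mathcal S}Q_S^{-1}u.$$
Therefore $|F^Tu|^2\le64s|\mathcal S|^2$. Substituting into (12) and then (11) proves the lemma. $\square$

We next remove the corrector from the hypotheses. The argument imitates the proof of the Helly property for subtrees of a tree.

**Theorem 7.** Let $M$ be a Z-matrix of order $n$ with at most one negative eigenvalue, and let $s\ge2$ be an integer. Suppose that $\mathcal U$ is a family of definite sets such that every set of at most $4s$ indices lies in a member of $\mathcal U$. Then
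$$\operatorname{corank}M\le\frac{4n}s+256|\mathcal U|^4.$$

*Proof.* If $M$ is PSD, apply Lemma 6 with $u=0$. Otherwise take $\delta$ from Lemma 5. For each set $C$ of at most $2s$ indices, put
$$\eta_C=\max\{\delta(U,U'):U,U'\in\mathcal U,\ C\subseteq U\cap U'\},$$
where $U=U'$ is allowed. Choose $C_0$ minimizing $\eta_C$, and put $\eta=\eta_{C_0}>0$. Choose $U_0\in\mathcal U$ containing $C_0$, and let $u$ be the corrector from Lemma 5(b).

Let $|C|\le2s$. Some $U\in\mathcal U$ contains $C\cup C_0$, and so $\delta(U_0,U)\le\eta$. Since $\eta_C\ge\eta$, there are $U_1,U_2\in\mathcal U$ containing $C$ with $\delta(U_1,U_2)\ge\eta$. By Lemma 5(a), one of them, say $U'$, satisfies $\delta(U,U')\ge\eta/4$.

Thus $C$ lies in $U\cap U'$, which $u$ controls. There are at most $|\mathcal U|^2$ such intersections. Apply Lemma 6 to them. $\square$

## 6. Dense graphs that force a small cover

**Proposition 8.** Let $n,s\ge2$ be integers and let $q$ be a prime power. Put
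$$r=4s,\qquad R=\lceil r\log_2(n+1)\rceil+3,\qquad k=4rRs,\qquad \Lambda=(k+1)^{4r}q^{12r^2}.$$
There is an $n$-vertex graph $G$ with
$$|E(\overline G)|\le\frac{4(\log_2(4r))^2}{q}\binom n2
\qquad\text{and}\qquad
\mu(G)\le\frac{5n}s+259\Lambda^4.$$

*Proof.*

**The graph.** Partition the vertex set into classes $V_1,\dots,V_k$, each of size at most $\lceil n/k\rceil$. Let $\mathcal P$ be the set of powers of two in $[1,2r]$, and put
$$\mathcal D=\{i+j:i,j\in\mathcal P\}.$$
Then $|\mathcal D|\le(\log_2(4r))^2$.

For every vertex $x$, every $b\in[k]$ and every $d\in\mathcal D$, choose a uniformly random vector $v(x,b,d)\in\mathbb F_q^d$, all independently. Make each class a clique. For $a\ne b$, vertices $x\in V_a$ and $y\in V_b$ are **non-adjacent** exactly when
$$v(x,b,d)\cdot v(y,a,d)=0\quad\text{for some }d\in\mathcal D.$$
Each dot product vanishes with probability at most $2/q$. By Markov's inequality, the stated bound on non-edges holds with probability at least $1/2$.

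**Types and labels.** A *type* is a nonzero vector $\alpha\in(\{0\}\cup\mathcal P)^k$ with coordinate sum at most $2r$. Viewing types as multisets shows that there are at most $(k+1)^{2r}$ of them. Two types are *disjoint* if their supports are disjoint. The type of a nonempty vertex set $C$ with $|C|\le r$ is obtained by rounding each nonzero number $|C\cap V_a|$ up to a power of two.

A *label* is a triple $(\alpha,\beta,L)$, where $\alpha,\beta$ are disjoint types and $L$ specifies an $\alpha_a$-dimensional subspace
$$L_{ab}\subseteq\mathbb F_q^{\alpha_a+\beta_b}
\qquad\text{for each }a\in\operatorname{supp}\alpha,\ b\in\operatorname{supp}\beta.$$
Its *mate* is the label $(\beta,\alpha,L')$ with $L'_{ba}=L_{ab}^{\perp}$. Taking mates is an involution.

For $i,j\ge1$, counting reduced echelon forms shows that $\mathbb F_q^{i+j}$ has at most $2^{i+j}q^{ij}\le q^{3ij}$ subspaces of dimension $i$. Since $\sum_{a,b}\alpha_a\beta_b\le4r^2$, there are at most $\Lambda$ labels.

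Associate with each label the vertex set
$$U(\alpha,\beta,L)=\bigcup_{a\in\operatorname{supp}\alpha}
\left\{x\in V_a:\ v(x,b,\alpha_a+\beta_b)\in L_{ab}\text{ for all }b\in\operatorname{supp}\beta\right\}.$$
By construction, the sets of a label and its mate are disjoint and have no edges between them.

A *selection* is a set $\Sigma$ of labels containing at least one label from each pair of mates. There are at most $2^\Lambda$ selections, and they do not depend on the random vectors. Say that $\Sigma$ *covers* $C$ if $C\subseteq U(\ell)$ for some $\ell\in\Sigma$.

**Claim.** With probability at least $3/4$, every selection $\Sigma$ has the following property. There is a set $X$ of at most $n/s+k+r\Lambda$ vertices such that $\Sigma$ covers every nonempty set of at most $r$ vertices outside $X$.

*Proof of the claim.* Fix $\Sigma$. For disjoint types, write $\alpha\to\beta$ if at least half of the labels $(\alpha,\beta,L)$ belong to $\Sigma$. By the pairing of mates, $\alpha\to\beta$ or $\beta\to\alpha$.

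Call $\alpha$ *good* if there are $R$ pairwise disjoint types $\beta$ with $\alpha\to\beta$, and *bad* otherwise. This depends only on $\Sigma$.

Among any $2R+1$ pairwise disjoint types, one has at least $R$ out-neighbours and is good. A maximal family of pairwise disjoint bad types therefore has at most $2R$ members. Let $X_1$ be the union of the classes in their supports. Then
$$|X_1|\le4rR\lceil n/k\rceil\le n/s+k.$$
By maximality, every nonempty set of at most $r$ vertices outside $X_1$ has good type.

Fix a set $C$ of good type $\alpha$, and suppose $\alpha\to\beta$. For $a\in\operatorname{supp}\alpha$ and $b\in\operatorname{supp}\beta$, the vectors
$$v(x,b,\alpha_a+\beta_b),\qquad x\in C\cap V_a,$$
span a space of dimension at most $\alpha_a$. Choose $L_{ab}$ uniformly among the $\alpha_a$-dimensional subspaces containing them. By invariance under the general linear group, the unconditional distribution of $L_{ab}$ is uniform. Different pairs $(a,b)$ use different vectors, so these subspaces are independent.

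Hence $(\alpha,\beta,L)\in\Sigma$ with probability at least $1/2$, while always $C\subseteq U(\alpha,\beta,L)$. Thus the event that some selected label of the form $(\alpha,\beta,\cdot)$ covers $C$ has probability at least $1/2$. This event depends only on the vectors $v(x,b,d)$ with $x\in C$ and $b\in\operatorname{supp}\beta$. Using $R$ disjoint choices of $\beta$ gives
$$\Pr(\Sigma\text{ does not cover }C)\le2^{-R}.$$

For pairwise disjoint sets $C$, these failure events are independent. There are at most $(n+1)^r$ sets of size at most $r$. So the probability that some selection leaves $\Lambda$ pairwise disjoint sets of good type uncovered is at most
$$2^\Lambda\left((n+1)^r2^{-R}\right)^\Lambda\le4^{-\Lambda}\le\frac14.$$

Suppose this does not happen. Given $\Sigma$, let $X_2$ be the union of a maximal family of pairwise disjoint uncovered sets of good type. Then $|X_2|\le r\Lambda$, and $X=X_1\cup X_2$ has the required property. This proves the claim.

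**Bounding the corank.** Fix an outcome satisfying both the claim and the bound on non-edges. Let $M$ be any $G$-matrix. By (F3),
$$\Sigma=\{\ell:M[U(\ell)]\text{ is PSD}\}$$
is a selection. Take its set $X$ from the claim.

Each graph $G[U(\ell)]$ has at most $k$ components, since the classes are cliques. By (F4), we can add at most $k\Lambda$ vertices to $X$ to obtain a set $X'$ such that $U(\ell)\setminus X'$ is definite for every $\ell\in\Sigma$.

These definite sets cover all sets of at most $r=4s$ vertices outside $X'$. By (F1) and Theorem 7,
$$\operatorname{corank}M
\le\left(\frac ns+k+r\Lambda+k\Lambda\right)+\frac{4n}s+256\Lambda^4
\le\frac{5n}s+259\Lambda^4.\qquad\square$$

## 7. Proofs of the asymptotic results

### Proof of Theorem 2

Put
$$\sigma=\sqrt{\frac{\log n}{\log(1/\varepsilon)}}.$$
For large $n$ we have $1\le\sigma\le\sqrt{\log n}$. All estimates below are uniform in $\varepsilon$.

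**Upper bound.** If $\sigma<200$, the trivial bound $\mu\le n$ suffices. Otherwise apply Proposition 8 with $s=\lfloor\sigma/100\rfloor$ and with $q$ a power of two in $[\varepsilon^{-4},2\varepsilon^{-4}]$.

For large $n$,
$$r\le\sqrt{\log n},\qquad k+1\le(\log n)^3,\qquad \log q\le5\log(1/\varepsilon).$$
Moreover,
$$4(\log_2(4r))^2\le(\log\log n)^3\le\varepsilon^{-3},$$
so the resulting graph has at most $\varepsilon\binom n2$ non-edges. Finally,
$$\log\Lambda\le12\sqrt{\log n}\,\log\log n+960s^2\log(1/\varepsilon)
\le(0.096+o(1))\log n.$$
Thus $\Lambda^4\le\sqrt n$ for large $n$, and
$$\mu(G)\le\frac{5n}s+259\sqrt n\le\frac{6n}s\le\frac{1200n}{\sigma}.$$

**Lower bound.** Let $G$ have at most $\varepsilon\binom n2$ non-edges. Let $W$ be the set of vertices of degree at most $2\varepsilon n$ in $\overline G$. Then $|W|\ge n/2$. Each vertex of $W$ is non-adjacent to at most $3\varepsilon n$ vertices, counting itself.

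Put $\ell=\lceil\sqrt2\,\sigma\rceil\le3\sigma$ and $h=\lfloor n/(8\ell)\rfloor$. We successively construct disjoint, connected, pairwise adjacent sets $Y_1,\dots,Y_h\subseteq W$, each of size at most $2\ell$. We also require that the set $Z_i$ of vertices in $W$ with no neighbour in $Y_i$ satisfies
$$|Z_i|\le2(12\varepsilon)^\ell n.$$

At each step, the unused part $W'$ of $W$ has size at least $n/4$. Sample $\ell$ vertices of $W'$ independently and uniformly. A given vertex of $W$ has no neighbour in the sample with probability at most $(12\varepsilon)^\ell$. By Markov's inequality, with probability at least $1/2$ there are at most $2(12\varepsilon)^\ell n$ such vertices.

For each earlier $i$, the probability that the whole sample lies in $Z_i$ is at most
$$\bigl(8(12\varepsilon)^\ell\bigr)^\ell\le(96\varepsilon)^{\ell^2}
\le\varepsilon^{\ell^2/2}\le1/n,$$
since $\varepsilon\le96^{-2}$ for large $n$. There are at most $n/8$ earlier sets. Hence some sample satisfies the required bound and is adjacent to every earlier $Y_i$.

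Any two vertices of $W$ have a common neighbour in $W'$, because $6\varepsilon n<n/4$. Adding at most $\ell-1$ such neighbours makes the sample connected and completes the step.

So $G$ has a $K_h$ minor, and for large $n$,
$$\mu(G)\ge h-1\ge\frac n{24\sigma}-2\ge\frac n{25\sigma}.\qquad\square$$

### Proof of Theorem 1

Put
$$N=\left\lfloor\frac t{2000}\sqrt{\frac{\log t}{\log\log\log t}}\right\rfloor.$$
Apply Theorem 2 with $N$ vertices and $\varepsilon=1/\log\log N$. For large $t$, it gives a graph $H$ with at least $N^2/3$ edges and
$$\mu(H)\le1200N\sqrt{\frac{\log\log\log N}{\log N}}=(0.6+o(1))t\le t.$$
For $n\ge t\sqrt{\log t}\ge N$, take $\lfloor n/N\rfloor$ disjoint copies of $H$ and add isolated vertices to reach $n$ vertices. This graph has $\mu\le t$ and at least $nN/6$ edges. $\square$

### Proof of Corollary 3

Apply Theorem 2 with $\varepsilon=1/\log n$. The resulting graph satisfies
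$$\mu(G)\le1200n\sqrt{\frac{\log\log n}{\log n}},$$
and (4) gives $\mu(\overline G)\le n/\sqrt{\log n}+1$. $\square$
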